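\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Optimality of Treating Interference as Noise\\ for $K$ user Parallel Gaussian Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun and Jafar proved that if every sub-channel of a $K$ user parallel Gaussian interference network satisfies the condition of Geng et al.\ for the optimality of treating interference as noise (TIN), and is also invertible in a certain sense, then separate TIN over the sub-channels achieves the sum generalized degrees of freedom (GDoF). We give a short proof that uses only Fano's inequality and elementary properties of entropy. The idea is that every code determines a power allocation, through the conditional entropies of its interfering signals, and that TIN with this allocation serves each user as well as the code does, up to a constant. Invertibility is never used. The proof therefore removes that hypothesis, and it covers the entire GDoF region. For the deterministic model of Avestimehr et al.\ (ADT deterministic model), the same argument gives the exact capacity region.
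\end{abstract}

\section{Introduction}

Power control combined with treating interference as noise (TIN) is among the simplest ways to operate a wireless network, and it is nearly optimal in a broad regime. Geng et al.\ \cite{Geng} showed that it achieves the generalized degrees of freedom (GDoF) region of a $K$ user Gaussian interference network if, in dB scale, each direct link is at least as strong as the strongest cross link leaving its transmitter and the strongest cross link entering its receiver put together. Their proof eliminates the power variables by a potential theorem, and matches the resulting inequalities to the outer bounds of Zhou and Yu for cyclic networks \cite{Zhou_Yu}.

For parallel networks there is a new concern, because joint coding across sub-channels can increase even the degrees of freedom \cite{Cadambe_Jafar}. For two users, Shang et al.\ \cite{Shang} found conditions under which separate TIN achieves the sum-capacity. For $K$ users, the principal result is due to Sun and Jafar \cite[Theorem 5]{Sun_Jafar}: if each sub-channel satisfies the condition of Geng et al.\ and is \emph{invertible}, then separate TIN achieves the sum-GDoF. Invertibility asks that certain input bits, selected by an optimal partition of the users into cycles, be recoverable from the interference they create. They proved the corresponding statement for the sum-capacity of the ADT deterministic model \cite{ADT} as well \cite[Theorem 4]{Sun_Jafar}.

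Their proof, the simplest that we know of, evaluates the two sides separately. The inner bound starts from the region of \cite{Geng}, and passes through a sequence of linear programs to a matching problem. The outer bound cuts the binary expansion of each real input into four parts, controls the peaks by a lemma of Bresler and Tse \cite{Bresler_Tse}, and cancels the remaining entropies by invertibility. Can the optimality of TIN be seen without evaluating either side?

We show that it can. Given any code, consider the signal of a transmitter as it is heard over its strongest cross link, and expand its entropy by the chain rule over the sub-channels. We take each term of this expansion as the definition of a transmit power. The same terms bound from above the entropy that the transmitter delivers to its own receiver, and from below the entropy of the interference at every other receiver. The difference is the TIN rate, one user at a time. No cycles, matchings, linear programs, or binary expansions of Gaussian inputs are needed, and neither is the theorem of \cite{Geng}. The conclusion is also stronger. Invertibility drops out, and separate TIN is shown to achieve the whole GDoF region, a question left undecided in \cite[Section 5.4]{Sun_Jafar}.

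Several ingredients are borrowed. The side information is of the type used by El Gamal and Costa \cite{ElGamal_Costa} and Etkin et al.\ \cite{ETW}, and Sun and Jafar likewise reveal to each receiver the interfering bits of its own transmitter. Reading a power from an entropy goes back to Bergmans' converse for the broadcast channel \cite{Bergmans}. Splitting a Gaussian noise into independent parts is standard for degraded channels. The TIN expression (\ref{f}) is from \cite{Geng}, and its link to assignment duality, which we use only to recover the closed form of the sum-GDoF, is due to Yi and Caire \cite{Yi_Caire}. What we add is the choice of powers in (\ref{vdet}) and (\ref{vg}), and the resulting user-by-user comparison.

\section{System Model, Definitions, and Notation}

We use the models of \cite{Sun_Jafar}, with $K\geq 2$ users and $M\geq 1$ sub-channels. Logarithms are to base 2, $[K]=\{1,\ldots,K\}$, and $x^+=\max(x,0)$.

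\subsection{Gaussian Interference Network Model}
On sub-channel $m\in[M]$, Receiver $k$ observes the real signal
\begin{equation}
Y_k^{[m]}=\sum_{j=1}^K h_{kj}^{[m]}X_j^{[m]}+Z_k^{[m]},\qquad h_{kj}^{[m]}=\pm\sqrt{P^{\alpha_{kj}^{[m]}}},
\end{equation}
where $P>1$, the strengths $\alpha_{kj}^{[m]}$ are non-negative, and the signs are arbitrary. The noise is standard Gaussian, independent across time and sub-channels. The messages $W_1,\ldots,W_K$ are independent and uniform. Transmitter $j$ encodes $W_j$ jointly over all sub-channels and $n$ channel uses, with average power at most 1 in total over the sub-channels. A rate tuple is achievable if the error probability of each receiver can be driven to zero, and $\mathcal{C}$ is the closure of the set of such tuples. The GDoF region $\mathcal{D}$ consists of the limits of $(R_1,\ldots,R_K)/(\frac12\log P)$ as $P\to\infty$, with $(R_1,\ldots,R_K)\in\mathcal{C}$. We write $\mathcal{C}_\Sigma$ and $\mathcal{D}_\Sigma$ for the largest coordinate sums in $\mathcal{C}$ and $\mathcal{D}$.

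\subsection{ADT Deterministic Interference Network Model}
Here the strengths are non-negative integers $n_{kj}^{[m]}$, each input is a binary fraction in $[0,1)$, and
\begin{equation}
Y_k^{[m]}=\bigoplus_{j=1}^K\left\lfloor 2^{n_{kj}^{[m]}}X_j^{[m]}\right\rfloor ,
\end{equation}
with bitwise addition modulo two. Thus the first $n_{kj}^{[m]}$ bits of $X_j^{[m]}$ arrive on the lowest $n_{kj}^{[m]}$ levels of Receiver $k$.

\subsection{Treating Interference as Noise}
The following definitions are written for $\alpha_{kj}^{[m]}$. In the deterministic model, read $n_{kj}^{[m]}$ instead.

{\bf TIN Optimality Condition:} Let $t_j^{[m]}=\max_{k\neq j}\alpha_{kj}^{[m]}$ be the strength of the strongest cross link leaving Transmitter $j$. Sub-channel $m$ is called \emph{TIN optimal} if
\begin{equation}\label{cond}
\alpha_{kj}^{[m]}\leq \alpha_{kk}^{[m]}-t_k^{[m]}\qquad\mbox{for all } j\neq k.
\end{equation}
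This is the condition of \cite{Geng}.

{\bf Back-off:} A back-off is an array $v=(v_j^{[m]})\in\mathbb{R}_+^{KM}$, which specifies how far each transmitter lowers its signal on each sub-channel. The interference level that remains at Receiver $k$, and the margin of the desired signal above it, are
\begin{equation}\label{f}
u_k^{[m]}(v)=\max_{j\neq k}\left(\alpha_{kj}^{[m]}-v_j^{[m]}\right)^+,\qquad
f_k^{[m]}(v)=\alpha_{kk}^{[m]}-v_k^{[m]}-u_k^{[m]}(v).
\end{equation}

{\bf Separate TIN:} Each user sends an independent point-to-point code on each sub-channel, at a chosen back-off, and each receiver decodes these codes individually while treating everything else as noise.

\section{Optimality of TIN for Parallel Interference Networks}

\subsection{ADT Deterministic Model}
We begin with the deterministic model, where the argument has no constants to keep track of.

\begin{theorem}\label{thm:det}
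Suppose that every sub-channel of a $K$ user parallel ADT deterministic interference network is TIN optimal. Then $(R_1,\ldots,R_K)\in\mathbb{R}_+^K$ belongs to $\mathcal{C}$ if and only if there is a back-off $v$ with
\begin{equation}\label{regiondet}
R_k\leq\sum_{m=1}^M f_k^{[m]}(v),\qquad\forall k\in[K].
\end{equation}
Every such tuple is achieved by separate TIN, with time sharing among integer back-offs.
\end{theorem}

The proof is in Section \ref{sec:pdet}.

\subsection{GDoF}
The Gaussian statement is our main result.

\begin{theorem}\label{thm:g}
Suppose that every sub-channel of a $K$ user parallel Gaussian interference network is TIN optimal. Then for every $P>1$ and every $(R_1,\ldots,R_K)\in\mathcal{C}$ there is a back-off $v$ with
\begin{equation}\label{regiong}
R_k\leq\frac12\log P\sum_{m=1}^M f_k^{[m]}(v)+\frac M2\log(4K^3),\qquad\forall k\in[K].
\end{equation}
Separate TIN achieves $\mathcal{C}$ to within $\frac M2\log\big(4K^3(K+M)\big)$ bits per user. It achieves the entire GDoF region, and in particular the sum-GDoF, and
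\begin{equation}\label{regiond}
\mathcal{D}=\bigcup_{v\in\mathbb{R}_+^{KM}}\Big\{(d_1,\ldots,d_K)\in\mathbb{R}_+^K:\ d_k\leq\sum_{m=1}^M f_k^{[m]}(v),\ \forall k\in[K]\Big\}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:pg}, and can be read independently of Section \ref{sec:pdet}.

{\it Remark: Theorem \ref{thm:g} contains Theorem 5 of \cite{Sun_Jafar}, which assumes invertibility in addition and concludes optimality for the sum-GDoF. Theorem \ref{thm:det} contains Theorem 4 of \cite{Sun_Jafar} in the same way.}

\subsection{Sum-Capacity (Sum-GDoF)}
Optimality has been stated without computing the optimum. The explicit value found in \cite{Sun_Jafar} can be recovered afterwards. Let
\begin{equation}
w^{[m]}=\max_\sigma\sum_{k:\,\sigma(k)\neq k}\alpha_{k\sigma(k)}^{[m]},
\end{equation}
where $\sigma$ ranges over the permutations of $[K]$. Writing $\sigma$ as a product of cycles shows that $w^{[m]}$ is the weight of an optimal cyclic partition in the sense of \cite{Sun_Jafar}.

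\begin{corollary}\label{cor:sum}
If every sub-channel is TIN optimal, then $\mathcal{D}_\Sigma=\sum_{m}\big(\sum_k\alpha_{kk}^{[m]}-w^{[m]}\big)$. In the deterministic model the same formula gives $\mathcal{C}_\Sigma$, and no time sharing is needed to achieve it.
\end{corollary}

\proof By the two theorems, the value sought is $\max_v\sum_{m,k}f_k^{[m]}(v)$: the outer bounds allow no more, and separate TIN gives user $k$ at least $\sum_m f_k^{[m]}(v)^+$ (Section \ref{sec:proofs}). The maximization splits over $m$, so fix $m$ and omit it. Egerv\'ary's theorem \cite[Theorem 17.1]{Schrijver} states that for a non-negative $K\times K$ matrix $(c_{kj})$,
\[
\max_\sigma\sum_k c_{k\sigma(k)}=\min\Big\{\sum_k(y_k+v_k):\ y,v\in\mathbb{R}_+^K,\ y_k+v_j\geq c_{kj}\ \ \forall k,j\Big\},
\]
with an integer minimizer if the matrix is integer. Take $c_{kk}=0$ and $c_{kj}=\alpha_{kj}$ for $j\neq k$. For a given $v$, the least feasible $y_k$ is $u_k(v)$. Hence $\min_v\sum_k(v_k+u_k(v))=w$, as required. \hfill\QED

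\begin{example}
Consider a deterministic sub-channel with $K=3$, direct strengths $2$, and cross strengths $1$. It is TIN optimal, and its optimal cyclic partitions are the two cycles of length three. For either one, the bits to be recovered are the leading input bits $x_1,x_2,x_3$, and the interference is $(x_2\oplus x_3,\,x_1\oplus x_3,\,x_1\oplus x_2)$. Flipping all three bits leaves this unchanged, so the sub-channel is not invertible. Nevertheless, by Corollary \ref{cor:sum}, adding it to any collection of TIN optimal sub-channels increases the sum-capacity by exactly $3$.
\end{example}

\subsection{Separability of the GDoF Region}
Let $\mathcal{D}^{[m]}$ be the GDoF region of sub-channel $m$ used alone.

\begin{corollary}\label{cor:mink}
If every sub-channel is TIN optimal, then $\mathcal{D}$ is the Minkowski sum $\mathcal{D}^{[1]}+\cdots+\mathcal{D}^{[M]}$.
\end{corollary}

\proof By Theorem \ref{thm:g}, every point of $\mathcal{D}$ is achieved by separate coding, so it lies in the Minkowski sum. Conversely, separate codes can be run side by side at power $1/M$ each, and this constant factor costs no GDoF with TIN, by (\ref{tinrate}). \hfill\QED

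\begin{example}
Sun and Jafar \cite[Section 5.4]{Sun_Jafar} give a network with $K=3$ and $M=2$ in which $(2,0.5,0.5)$ satisfies the tight sum-GDoF bound of every subset of users, but is not achievable by separate TIN. They leave open whether a better scheme exists or further bounds are missing. In their network, $\mathcal{D}^{[1]}$ satisfies $d_1\leq1$ and $d_1+d_2+d_3\leq1.5$, while $\mathcal{D}^{[2]}$ satisfies $d_1+d_2\leq1+\epsilon$ and $d_1+d_3\leq 1+\epsilon$. Corollary \ref{cor:mink} supplies the missing bound
\[
2d_1+d_2+d_3\leq 4.5+2\epsilon ,
\]
which shows that for $\epsilon<1/4$ no scheme achieves $(2,0.5,0.5)$.
\end{example}

\section{Proofs}\label{sec:proofs}

In the outer bounds, a signal such as $T_j^{[m]}$ stands for a whole block of $n$ channel uses. We write ${\bf T}_j=(T_j^{[1]},\ldots,T_j^{[M]})$ and $T_j^{[<m]}=(T_j^{[1]},\ldots,T_j^{[m-1]})$, and $T^{[<m]}$ collects $T_j^{[<m]}$ over all users $j$. The term $\delta_n\to0$ comes from Fano's inequality. We use the fact that a sum of conditionally independent variables has at least the conditional entropy of each summand, which follows by conditioning on the other summands.

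\subsection{Proof of Theorem \ref{thm:det}}\label{sec:pdet}

{\bf Outer bound.} Fix a code. Let $T_j^{[m]}$ consist of the first $t_j^{[m]}$ bits of each symbol of $X_j^{[m]}$, and define a back-off by
\begin{equation}\label{vdet}
H(T_j^{[m]}\,|\,T_j^{[<m]})=n\big(t_j^{[m]}-v_j^{[m]}\big),\qquad\mbox{so that } 0\leq v_j^{[m]}\leq t_j^{[m]}.
\end{equation}
Let $S_k^{[m]}=\bigoplus_{j\neq k}\lfloor 2^{n_{kj}^{[m]}}X_j^{[m]}\rfloor$ be the interference at Receiver $k$. Fano's inequality gives
\begin{equation}\label{fanodet}
n(R_k-\delta_n)\leq I(W_k;{\bf Y}_k)=H({\bf Y}_k)-H({\bf S}_k).
\end{equation}
By (\ref{cond}), the interference occupies only the lowest $n_{kk}^{[m]}-t_k^{[m]}$ levels of $Y_k^{[m]}$, and the levels above them hold $T_k^{[m]}$. So the chain rule and (\ref{vdet}) give
\begin{equation}\label{ydet}
H({\bf Y}_k)\leq H({\bf T}_k)+n\sum_m\big(n_{kk}^{[m]}-t_k^{[m]}\big)=n\sum_m\big(n_{kk}^{[m]}-v_k^{[m]}\big).
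\end{equation}
Since $S_k^{[<m]}$ is a function of $T^{[<m]}$, we also have $H({\bf S}_k)\geq\sum_m H(S_k^{[m]}|T^{[<m]})$. The sequences ${\bf T}_1,\ldots,{\bf T}_K$ are independent. Therefore, given $T^{[<m]}$, the summands of $S_k^{[m]}$ are independent, and $T_j^{[m]}$ has the conditional entropy (\ref{vdet}). Summand $j$ is $T_j^{[m]}$ with $n(t_j^{[m]}-n_{kj}^{[m]})$ bits deleted, so its conditional entropy is at least $n(n_{kj}^{[m]}-v_j^{[m]})^+$. Choosing the best $j$ for each $m$,
\begin{equation}\label{sdet}
H({\bf S}_k)\geq n\sum_m u_k^{[m]}(v).
\end{equation}
Together, (\ref{fanodet})--(\ref{sdet}) give $R_k-\delta_n\leq\sum_m f_k^{[m]}(v)$ for all $k$. The back-offs lie in a fixed compact set and $f_k^{[m]}$ is continuous, so passing to convergent subsequences proves (\ref{regiondet}) for every point of $\mathcal{C}$.

{\bf Achievability.} If $v$ is integer, Transmitter $k$ sets its first $v_k^{[m]}$ bits to zero, puts data in the next $f_k^{[m]}(v)^+$ bits, and sets the rest to zero. The data arrive above the lowest $u_k^{[m]}(v)$ levels, which contain all the interference, and are read without error.

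For real $v$ we use threshold rounding: time share among the finitely many integer back-offs $\lfloor v+\theta\rfloor$, where a single $\theta$, uniform on $[0,1)$, is added to every entry. The map $x\mapsto\lfloor x+\theta\rfloor$ is non-decreasing, fixes $0$, and commutes with integer shifts, so $-u_k^{[m]}(\lfloor v+\theta\rfloor)=\lfloor -u_k^{[m]}(v)+\theta\rfloor$. As $\lfloor x+\theta\rfloor$ has mean $x$, the mean of $f_k^{[m]}(\lfloor v+\theta\rfloor)$ is $f_k^{[m]}(v)$. Hence user $k$ gets at least $f_k^{[m]}(v)^+$ on sub-channel $m$. \hfill\QED

\subsection{Proof of Theorem \ref{thm:g}}\label{sec:pg}

{\bf Outer bound.} Fix a code. In place of truncating the inputs, we move part of the noise to the transmitters. Let $N_j^{[m]}$ be white Gaussian noise of variance $\nu_j^{[m]}=P^{-t_j^{[m]}}/K$. For $j\neq k$, the variance of $h_{kj}^{[m]}N_j^{[m]}$ is at most $1/K$. So we may realize the unit variance noise of Receiver $k$ as
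\[
Z_k^{[m]}=\sum_{j\neq k}h_{kj}^{[m]}N_j^{[m]}+\tilde Z_k^{[m]},
\]
where $\tilde Z_k^{[m]}$ is white Gaussian noise of variance at least $1/K$, and all the $N_j^{[m]}$, $\tilde Z_k^{[m]}$ and messages are independent. This correlates the noises of different receivers, but changes no receiver's own channel or error probability. Put
\[
T_j^{[m]}=X_j^{[m]}+N_j^{[m]},\qquad S_k^{[m]}=\sum_{j\neq k}h_{kj}^{[m]}T_j^{[m]}+\tilde Z_k^{[m]},\qquad\mbox{so that}\quad Y_k^{[m]}=h_{kk}^{[m]}X_k^{[m]}+S_k^{[m]}.
\]
The sequences ${\bf T}_1,\ldots,{\bf T}_K$ are independent, and ${\bf S}_k$ is independent of $(W_k,{\bf N}_k)$. Every differential entropy below is finite, because of the power constraint and the Gaussian noise.

Define $v$ from the code by
\begin{equation}\label{vg}
h(T_j^{[m]}\,|\,T_j^{[<m]})=\frac n2\log\Big(2\pi e\cdot 2P^{-v_j^{[m]}}\Big).
\end{equation}
The left side is at least $h(N_j^{[m]})$. It is at most $\frac n2\log(2\pi e\cdot2)$, since $T_j^{[m]}$ has average power at most 2. Thus $v$ is a back-off, and
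\begin{equation}\label{box}
0\leq v_j^{[m]}\leq t_j^{[m]}+\frac{\log(2K)}{\log P}.
\end{equation}
Give ${\bf T}_k$ to Receiver $k$. By Fano's inequality,
\begin{equation}\label{fanog}
n(R_k-\delta_n)\leq I(W_k;{\bf T}_k,{\bf Y}_k)=\big[h({\bf T}_k)-h({\bf N}_k)\big]+h({\bf Y}_k|{\bf T}_k)-h({\bf S}_k).
\end{equation}
We bound the three terms in turn.

{\it First term.} By the chain rule and (\ref{vg}),
\begin{equation}\label{A}
h({\bf T}_k)-h({\bf N}_k)=\frac n2\sum_m\log\frac{2P^{-v_k^{[m]}}}{\nu_k^{[m]}}.
\end{equation}

{\it Second term.} On one sub-channel, with its index omitted,
\[
Y_k-h_{kk}T_k=Z_k+\sum_{j\neq k}h_{kj}X_j-h_{kk}N_k
\]
is a sum of independent terms. Its variance, averaged over the block, is at most $1+\sum_{j\neq k}P^{\alpha_{kj}}+P^{\alpha_{kk}}\nu_k$. Condition (\ref{cond}) gives $1\leq P^{\alpha_{kj}}\leq KP^{\alpha_{kk}}\nu_k$ for $j\neq k$, so this variance is at most $2K^2P^{\alpha_{kk}}\nu_k$. The Gaussian maximum entropy bound yields
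\begin{equation}\label{B}
h({\bf Y}_k|{\bf T}_k)\leq\sum_m h\big(Y_k^{[m]}-h_{kk}^{[m]}T_k^{[m]}\big)\leq\frac n2\sum_m\log\Big(2\pi e\cdot 2K^2P^{\alpha_{kk}^{[m]}}\nu_k^{[m]}\Big).
\end{equation}

{\it Third term.} The past interference $S_k^{[<m]}$ is a function of $T^{[<m]}$ and $\tilde Z_k^{[<m]}$, and the latter is independent of $(S_k^{[m]},T^{[<m]})$. Hence $h(S_k^{[m]}|S_k^{[<m]})\geq h(S_k^{[m]}|T^{[<m]})$. Given $T^{[<m]}$, the summands of $S_k^{[m]}$ are independent, and their conditional entropies are
\begin{align*}
h\big(h_{kj}^{[m]}T_j^{[m]}\,|\,T^{[<m]}\big)&=h\big(h_{kj}^{[m]}T_j^{[m]}\,|\,T_j^{[<m]}\big)=\frac n2\log\Big(2\pi e\cdot2P^{\alpha_{kj}^{[m]}-v_j^{[m]}}\Big),\quad j\neq k,\\
h\big(\tilde Z_k^{[m]}\,|\,T^{[<m]}\big)&\geq\frac n2\log(2\pi e/K).
\end{align*}
Keeping the largest of these for each $m$, the chain rule gives
\begin{equation}\label{C}
h({\bf S}_k)\geq\frac n2\sum_m\log\Big(2\pi e\cdot P^{u_k^{[m]}(v)}/K\Big).
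\end{equation}

Substituting (\ref{A})--(\ref{C}) into (\ref{fanog}), the factors $\nu_k^{[m]}$ and $2\pi e$ cancel, and
\[
R_k-\delta_n\leq\frac12\sum_m\log\Big(4K^3P^{f_k^{[m]}(v)}\Big),\qquad\forall k\in[K].
\]
The box (\ref{box}) is compact and does not depend on the code. Passing to convergent subsequences proves (\ref{regiong}) for every point of $\mathcal{C}$, with $v$ in that box.

{\bf Achievability.} Given any back-off $v$, let Transmitter $j$ use an independent Gaussian codebook of power $P^{-v_j^{[m]}}/M$ on sub-channel $m$. This meets the power constraint. Treating interference as noise, user $k$ achieves on that sub-channel the non-negative rate
\begin{equation}\label{tinrate}
\frac12\log\left(1+\frac{P^{\alpha_{kk}^{[m]}-v_k^{[m]}}}{M+\sum_{j\neq k}P^{\alpha_{kj}^{[m]}-v_j^{[m]}}}\right)\geq\frac12 f_k^{[m]}(v)\log P-\frac12\log(K+M).
\end{equation}
Summing over $m$ and comparing with (\ref{regiong}) gives the stated gap.

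Finally, let $P\to\infty$. By (\ref{tinrate}), separate TIN gives user $k$ at least $\sum_m f_k^{[m]}(v)^+$ GDoF, so it achieves the right side of (\ref{regiond}). Conversely, the boxes (\ref{box}) stay bounded as $P\to\infty$. Dividing (\ref{regiong}) by $\frac12\log P$ and taking a convergent subsequence of back-offs places every point of $\mathcal{D}$ in the right side of (\ref{regiond}). \hfill\QED

\section{Discussions}
The difficulty identified in \cite{Sun_Jafar} is that a genie who supplies messages removes a cross link from all sub-channels at once, whereas different links matter on different sub-channels. In (\ref{sdet}) and (\ref{C}) the choice of link is made inside each term of the chain rule, so it is free to vary with the sub-channel. Because we condition on the signals $T^{[<m]}$, and not on the messages or the full inputs, the entropies that appear there are exactly those in the expansion of the desired signal. This is why nothing has to be inverted. For $M=1$ the proof also re-derives the GDoF optimality of TIN in \cite{Geng}, although with a larger gap to capacity. We have not tried to optimize the constants.

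\end{document}
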